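\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\DISC}{DISC}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\cut}[1]{\lVert#1\rVert_{\square}}

\begin{document}

\title{A short proof of the counting lemma\\ in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The counting lemma of Conlon, Fox and Zhao estimates the number of copies of a fixed graph in a regular subgraph of a sparse jumbled graph. We give a short, self-contained proof of this result, with the same jumbledness exponent and an explicit polynomial error term. The proof applies one inequality twice, once at each end of an edge. It uses no truncation, no exceptional sets and no separate counting lemmas for trees, $4$-cycles or complete bipartite graphs. The same estimate shows that neighborhoods inherit regularity, and from this we also recover the one-sided counting lemma of Conlon, Fox and Zhao.
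\end{abstract}

\section{Introduction}

The regularity method has two parts. Szemer\'edi's regularity lemma \cite{Sz78} splits a graph into random-like pieces, and a counting lemma estimates how many copies of a small graph run across those pieces. For dense graphs, the second part takes only a few lines.

For sparse graphs, a regularity lemma was found by Kohayakawa and by R\"odl (see \cite{K97}), but counting requires a further hypothesis. A natural one is that the graph lies inside a pseudorandom host. In this setting, Kohayakawa, R\"odl, Schacht and Skokan \cite{KRSS10} counted triangles, and Conlon, Fox and Zhao \cite{CFZ14} counted every fixed graph. The latter authors deduced sparse versions of the graph removal lemma, the Erd\H{o}s--Stone--Simonovits theorem and Ramsey's theorem. Our purpose is to give a simpler proof of their counting lemma.

\subsection{Pseudorandom graphs}

We follow the notation of \cite{CFZ14}. A \emph{weighted graph} on a finite set $V$ is a symmetric function $V\times V\to[0,1]$, and a graph is identified with its adjacency function. Integrals denote averages. An integral with no subscript is taken over all the variables present.

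The pseudorandomness condition on the host goes back to Thomason \cite{T87}. A pair $(X,Y)$ of vertex subsets is \emph{$(p,\gamma\sqrt{|X||Y|})$-jumbled} in $\Gamma$ if
\[
\abs{\int (\Gamma(x,y)-p)\,u(x)v(y)}\le\gamma\paren{\int u\int v}^{1/2}
\]
for all $u\colon X\to[0,1]$ and $v\colon Y\to[0,1]$. One obtains the same notion by testing only indicator functions, as can be seen by averaging over random subsets.

The subgraph satisfies a much weaker condition. The \emph{cut norm} of $f\colon X\times Y\to\mathbb R$ is
\[
\cut f=\max_{u,v}\abs{\int f(x,y)u(x)v(y)},
\]
with $u$ and $v$ as above. The pair $(X,Y)$ satisfies $\DISC(q,p,\epsilon)$ in $G$ if $\cut{G-q}\le\epsilon p$ on $X\times Y$.

\subsection{Counting lemmas}

Let $H$ be a graph on $\{1,\dots,m\}$ with at least one edge. Given vertex subsets $X_1,\dots,X_m$ of $G$ and real numbers $q_{ij}$, put
\[
G(H)=\int_{x_1\in X_1,\dots,x_m\in X_m}\ \prod_{ij\in E(H)}G(x_i,x_j)
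\qquad\text{and}\qquad q(H)=\prod_{ij\in E(H)}q_{ij}.
\]
We write $L(H)$ for the line graph, $\Delta$ for maximum degree and $d$ for degeneracy. Thus $d(L(H))$ is the least $d$ for which the edges of $H$ can be listed so that each meets at most $d$ earlier edges. Let
\[
s(H)=\min\left\{\frac{\Delta(L(H))+4}{2},\ \frac{d(L(H))+6}{2}\right\}.
\]

\begin{theorem}\label{thm:two}
For every $H$ there is a constant $C$ with the following property. Let $p,c,\epsilon\in(0,1]$ and $k\ge s(H)$, and let $G\le\Gamma$ be weighted graphs with vertex subsets $X_1,\dots,X_m$. Suppose that, for every edge $ij$ of $H$, the pair $(X_i,X_j)$ is $(p,cp^k\sqrt{|X_i||X_j|})$-jumbled in $\Gamma$ and satisfies $\DISC(q_{ij},p,\epsilon)$ in $G$. Then
\[
\abs{G(H)-q(H)}\le C(c+\epsilon)^{1/4}p^{e(H)}.
\]
\end{theorem}

To make the error at most $\theta p^{e(H)}$, it suffices to take $c$ and $\epsilon$ of order $\theta^4$. This gives the main theorem of Conlon, Fox and Zhao \cite[Theorem 1.12]{CFZ14}, including its polynomial dependence on $\theta$.\footnote{Nothing is lost by assuming $p\le1$, here or in Theorem~\ref{thm:one}. If $p>1$, apply the case $p=1$ to $G/p$ inside the host $\Gamma\equiv1$.}

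Their extremal applications use a second counting lemma \cite[Theorem 1.14]{CFZ14}, which gives only a lower bound but often needs less jumbledness. For an edge $ij$ of $H$ with $i<j$, let $n_{ij}$ be the number of edges between $\{1,\dots,i-1\}$ and $\{i,j\}$. The \emph{$2$-degeneracy} $d_2(H)$ is the minimum of $\frac12\max_{ij\in E(H)}n_{ij}$ over all labelings of the vertices. We prove this result as well.

\begin{theorem}\label{thm:one}
For every $H$ and $\alpha\in(0,1]$ there is a constant $C$ with the following property. Assume the hypotheses of Theorem~\ref{thm:two}, with $k\ge d_2(H)+3$ in place of $k\ge s(H)$, and suppose that $\alpha p\le q_{ij}\le p$ for every edge $ij$. Then
\[
G(H)\ge\paren{1-C(c+\epsilon)^{8^{-m}}}q(H).
\]
\end{theorem}

The original proof of Theorem~\ref{thm:two} alternates two operations. \emph{Doubling} duplicates a vertex by means of the Cauchy--Schwarz inequality. \emph{Densification} replaces a path of length two by a bounded edge, whose weights are truncated codegrees. After bounding the effect of the truncation, one counts trees, then $C_4$, then $K_{2,t}$ by induction on $t$, and finally $H$ by induction on its vertices.

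Conlon, Fox and Zhao later streamlined densification in their work on the relative Szemer\'edi theorem \cite{CFZ15}. There the host is assumed to have the expected counts of subgraphs of a blow-up of $H$. For a triangle this blow-up is $K_{2,2,2}$, and the standard way to count it in a jumbled graph (Lemma~\ref{lem:erase}) needs $k\ge4$ rather than $k\ge3$. Tao and Ziegler \cite{TZ} and Dodos and Kanellopoulos \cite{DK} used densification to bound an average by a weak norm of a single factor, replacing the other factors by bounded functions one at a time. Allen, B\"ottcher, Skokan and Stein \cite{ABSS20} obtained counting lemmas in jumbled graphs by a different route, with better exponents for some $H$. Their proof takes the $C_4$ counting lemma of \cite{CFZ14} as an input.

Our argument is closest to those of \cite{CFZ14,CFZ15,DK,TZ}. Doubling, the calculation in Section~\ref{sec:Gamma} and the idea of trading sparse factors for bounded ones all come from \cite{CFZ14}. As in \cite{DK,TZ}, we work with signed functions and assume that only one factor is small. The simplification is to replace \emph{all} the edges that miss a given vertex by \emph{one} sign, which is allowed to depend on many variables. A sign needs no truncation, and two such replacements suffice for every $H$.

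\medskip\noindent\textbf{Organization.}
Section~\ref{sec:strategy} explains the idea. Sections~\ref{sec:Gamma} and~\ref{sec:G} contain the whole proof of Theorem~\ref{thm:two}. We deduce inheritance of regularity in Section~\ref{sec:inherit} and Theorem~\ref{thm:one} in Section~\ref{sec:one}, and we discuss the exponents in Section~\ref{sec:remarks}. None of the proofs relies on a cited result.

\section{Counting strategy}\label{sec:strategy}

By telescoping, it is enough to show that an average $\int\prod_{e\in E(H)}f_e$ is small whenever one factor $f_{ab}$ has small cut norm. In the dense case, we fix all the variables except $x_a$ and $x_b$. The other factors then multiply to a bounded function of $x_a$ times a bounded function of $x_b$, and the cut norm applies.

In the sparse case the normalized factors can be as large as $1/p$. We reach the dense situation in two steps:
\[
\int\prod_{e\in E(H)}f_e
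\quad\longrightarrow\quad
\int\sigma\prod_{e\ni a}f_e
\quad\longrightarrow\quad
\int\tau\,\sigma f_{ab}.
\]
The first step replaces the edges that miss $a$ by a $\pm1$-valued function $\sigma$ that does not depend on $x_a$. The second replaces the surviving edges that miss $b$ by a $\pm1$-valued function $\tau$ that does not depend on $x_b$. Each step costs a square root, which accounts for the exponent $1/4$.

The function $\sigma$ need not factor over the edges of any graph. This does no harm. To use jumbledness or the cut norm on an edge, we only need each other factor to be independent of one of its two endpoints.

\section{Counting in $\Gamma$}\label{sec:Gamma}

\subsection{Notation}

Fix $p\in(0,1]$. From now on, each vertex $i$ has its own variable $x_i$, which ranges over a finite probability space $X_i$. Non-uniform measures will be needed only in Section~\ref{sec:one}. A function \emph{on the edge} $ij$ is a function of $(x_i,x_j)$. A function \emph{ignores} the vertex $i$ if it does not depend on $x_i$. Implied constants never depend on $p$, on $k$ or on the spaces.

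\begin{definition}
A \emph{$(k,c)$-majorant} is a function $\nu\colon X\times Y\to[0,1/p]$ such that
\begin{equation}\label{eq:major}
\abs{\int(\nu(x,y)-1)\,u(x)v(y)}\le cp^{k-1}\paren{\int u\int v}^{1/2}
\end{equation}
for all $u\colon X\to[0,1]$ and $v\colon Y\to[0,1]$.
\end{definition}

If $(X,Y)$ is $(p,cp^k\sqrt{|X||Y|})$-jumbled in $\Gamma$, then $\Gamma/p$ is a $(k,c)$-majorant on $X\times Y$. The constant $1$ is also a $(k,c)$-majorant, as is the average of any two. By rescaling and splitting into positive and negative parts, \eqref{eq:major} gives
\begin{equation}\label{eq:signed}
\abs{\int(\nu(x,y)-1)\,U(x)V(y)}\le4cp^{k-1}\paren{\|U\|_\infty\|V\|_\infty\int|U(x)V(y)|}^{1/2}
\end{equation}
for all real-valued $U$ and $V$.

\subsection{Erasing edges of $\Gamma$}

Call a list of distinct edges of a graph \emph{admissible} if each edge meets at most $2k-2$ earlier ones. The following lemma says that majorants can be erased from the end of such a list. Its proof is the calculation of \cite[Section 3]{CFZ14}, carried out with an extra bounded weight.

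\begin{lemma}\label{lem:erase}
Let $c\le1$ and let $e_1,\dots,e_n$ be admissible. For each $\ell$, let $f_\ell$ and $\nu_\ell$ be functions on $e_\ell$, where $\nu_\ell$ is a $(k,c)$-majorant and $|f_\ell|\le\nu_\ell$. Let $0\le r\le n$, and let $w$ be a function with $|w|\le1$ that ignores at least one endpoint of each of $e_{r+1},\dots,e_n$. Then
\[
\int wf_1\cdots f_r\,\nu_{r+1}\cdots\nu_n=\int wf_1\cdots f_r+O_n(c).
\]
In particular, $\int\nu_1\cdots\nu_n=1+O_n(c)$.
\end{lemma}

\begin{proof}
We use induction on $n$, and we may assume that $r<n$. Put $P=wf_1\cdots f_r\,\nu_{r+1}\cdots\nu_{n-1}$. By the induction hypothesis, it suffices to show that $\int(\nu_n-1)P=O_n(c)$.

Let $e_n=ij$. No factor of $P$ depends on both $x_i$ and $x_j$. So $P=RUV$, where $U$ collects the factors that depend on $x_i$, $V$ those that depend on $x_j$, and $R$ the rest. Apart from $w$, the products $U$ and $V$ have at most $2k-2$ factors between them, so $\|U\|_\infty\|V\|_\infty\le p^{2-2k}$. Apply \eqref{eq:signed} with the other variables fixed, and then the Cauchy--Schwarz inequality, to get
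\[
\abs{\int(\nu_n-1)P}\le4c\int|R|\paren{\int_{x_i,x_j}|UV|}^{1/2}\le4c\paren{\int|R|}^{1/2}\paren{\int|P|}^{1/2}.
\]
Each of $|R|$ and $|P|$ is at most the product of the majorants along a sublist of $e_1,\dots,e_{n-1}$. Sublists are admissible, so both integrals are $O_n(1)$ by induction.
\end{proof}

\section{Counting in $G$}\label{sec:G}

In this section, implied constants depend only on $H$.

\begin{setup}\label{setup}
Let $k\ge s(H)$ and $0<c\le1$. For each edge $e$ of $H$, let $f_e$ and $\nu_e$ be functions on $e$, where $\nu_e$ is a $(k,c)$-majorant and $|f_e|\le\nu_e$.
\end{setup}

We will deduce Theorem~\ref{thm:two} from the following inequality.

\begin{proposition}\label{prop:main}
Assume Setup~\ref{setup}. Then, for every edge $ab$ of $H$,
\[
\int\prod_{e\in E(H)}f_e=O\paren{(\cut{f_{ab}}+c)^{1/4}}.
\]
\end{proposition}

\subsection{Doubling}

For a vertex $a$ of $H$, form $H_{a\times2}$ by adding a new vertex $a'$ with the same neighbors as $a$, and put $X_{a'}=X_a$. The value of $s(H)$ enters the proof only through the next observation, which is taken from \cite[Section 4.4]{CFZ14}.

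\begin{lemma}\label{lem:order}
If $k\ge s(H)$, then the edges of $H_{a\times2}$ form an admissible list in which the edges at $a$ come first and the edges at $a'$ come next.
\end{lemma}

\begin{proof}
We have $2k-2\ge\min\{\Delta(L(H))+2,\ d(L(H))+4\}\ge d(L(H))+2$. Let $t$ be the degree of $a$. An edge at $a$ or $a'$ meets at most $t$ earlier edges, and $t\le d(L(H))+1$ because $L(H)$ contains $K_t$.

List the remaining edges so that each meets at most $d(L(H))$ earlier edges among them. Each also meets at most four edges at $a$ or $a'$, so it meets at most $d(L(H))+4$ earlier edges in all. On the other hand, it meets at most $\Delta(L(H))$ other edges of $H$ and at most two edges at $a'$.
\end{proof}

\subsection{Replacing edges by a sign}

\begin{lemma}\label{lem:sign}
Assume Setup~\ref{setup} and let $a\in V(H)$. Let $w$ be a function of $x_1,\dots,x_m$ with $|w|\le1$ that ignores at least one endpoint of every edge not containing $a$. Then there is a $\pm1$-valued function $\sigma$ that ignores $a$ and satisfies
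\[
\paren{\int w\prod_{e\in E(H)}f_e}^2=O\paren{\abs{\int\sigma w\prod_{e\ni a}f_e}+c}.
\]
\end{lemma}

\begin{proof}
Define three functions, each of which ignores $a$, by
\[
S=\int_{x_a}w\prod_{e\ni a}f_e,\qquad D=\int_{x_a}\prod_{e\ni a}\nu_e,\qquad N=\prod_{e\not\ni a}\nu_e.
\]
Let $\sigma=1$ where $S\ge0$ and $\sigma=-1$ elsewhere, so that $\int|S|=\int\sigma w\prod_{e\ni a}f_e$. We claim that
\begin{equation}\label{eq:three}
\int N=O(1),\qquad\int NS^2=\int S^2+O(c),\qquad\int|S|D=\int|S|+O(c).
\end{equation}
All three estimates are instances of Lemma~\ref{lem:erase}, applied to parts of the list from Lemma~\ref{lem:order}. For the first, use the edges of $H$ that miss $a$. For the other two, let a prime indicate that $x_a$ is replaced by $x_{a'}$. Then
\[
\int NS^2=\int ww'\prod_{e\ni a}f_e\prod_{e\ni a}f'_e\prod_{e\not\ni a}\nu_e
\qquad\text{and}\qquad
\int|S|D=\int\sigma w\prod_{e\ni a}f_e\prod_{e\ni a}\nu'_e.
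\]
The weight $ww'$ ignores an endpoint of each edge of $H$ that misses $a$, and the weight $\sigma w$ ignores $a'$. So in each integral we may erase the last product, which proves \eqref{eq:three}.

Now the Cauchy--Schwarz inequality gives
\[
\paren{\int w\prod_{e\in E(H)}f_e}^2\le\paren{\int N|S|}^2\le\int N\int NS^2.
\]
Here $\int N=O(1)$ and, since $|S|\le D$,
\[
\int NS^2=\int S^2+O(c)\le\int|S|D+O(c)=\int|S|+O(c).\qedhere
\]
\end{proof}

\subsection{Proof of the counting lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $I_0=\int\prod_{e\in E(H)}f_e$. Apply Lemma~\ref{lem:sign} at $a$ with $w=1$. We obtain a sign $\sigma$ that ignores $a$ such that
\[
I_0^2=O(|I_1|+c),\qquad\text{where }I_1=\int\sigma\prod_{e\ni a}f_e.
\]
Let $H_a$ be the spanning subgraph of $H$ formed by the edges at $a$. Then $s(H_a)\le s(H)$, and $\sigma$ ignores an endpoint of every edge of $H_a$. So we may apply Lemma~\ref{lem:sign} to $H_a$ at $b$ with $w=\sigma$. We obtain a sign $\tau$ that ignores $b$ such that
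\[
I_1^2=O(|I_2|+c),\qquad\text{where }I_2=\int\tau\sigma f_{ab}.
\]
Once the variables other than $x_a$ and $x_b$ are fixed, $\tau$ is a function of $x_a$ and $\sigma$ is a function of $x_b$. Splitting both into positive and negative parts gives $|I_2|\le4\cut{f_{ab}}$. Hence $I_0^4=O(I_1^2+c^2)=O(\cut{f_{ab}}+c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For each edge $e=ij$, put $g_e=G/p$ and $\nu_e=(\Gamma/p+1)/2$ on $X_i\times X_j$, and let $\alpha_e=q_{ij}/p$. Then $\nu_e$ is a $(k,c)$-majorant and $\cut{g_e-\alpha_e}\le\epsilon$. Testing with $u=v=1$ shows that $|\alpha_e|\le1+c+\epsilon\le3$. Thus $g_e$, $\alpha_e$ and $g_e-\alpha_e$ are all at most $6\nu_e$ in absolute value. For any ordering of $E(H)$,
\[
\frac{G(H)-q(H)}{p^{e(H)}}=\sum_{e\in E(H)}\int(g_e-\alpha_e)\prod_{e'<e}\alpha_{e'}\prod_{e'>e}g_{e'}.
\]
After dividing each factor by $6$, we see from Proposition~\ref{prop:main} that every summand is $O((c+\epsilon)^{1/4})$.
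\end{proof}

\section{Inheriting regularity}\label{sec:inherit}

Proposition~\ref{prop:main} asks for small cut norm on just one edge. We are therefore free to use the other edges to record where regularity fails. For a triangle, this gives the following lemma.

\begin{lemma}\label{lem:inherit}
Let $c\le1$. Let $f$, $g$ and $h$ be functions on $X\times Y$, $Z\times X$ and $Z\times Y$, respectively, each bounded in absolute value by a $(3,c)$-majorant. For $z\in Z$, put $f_z(x,y)=f(x,y)g(z,x)h(z,y)$. Then
\[
\int_z\cut{f_z}=O\paren{(\cut f+c)^{1/4}}.
\]
\end{lemma}

\begin{proof}
For each $z$, choose $u_z\colon X\to[-1,1]$ and $v_z\colon Y\to[0,1]$ with $\int_{x,y}f_z(x,y)u_z(x)v_z(y)=\cut{f_z}$. Since $s(K_3)=3$, we may apply Proposition~\ref{prop:main} to the triangle whose edges carry $f(x,y)$, $g(z,x)u_z(x)$ and $h(z,y)v_z(y)$.
\end{proof}

To interpret the lemma, let $G$ be a graph and take $f=(G-q)/2p$ and $g=h=G/p$. If the neighborhoods of $z$ in $X$ and $Y$ have sizes of order $p|X|$ and $p|Y|$, then they satisfy $\DISC(q,p,O(\cut{f_z}))$. So most such pairs of neighborhoods inherit regularity from $(X,Y)$.

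\section{One-sided counting}\label{sec:one}

As in \cite[Section 6]{CFZ14}, we embed the vertices of $H$ one at a time. We pass to a neighborhood by changing the measure, and we let the exponent vary from edge to edge so that the hypotheses reproduce themselves. In this section, implied constants depend only on $H$ and $\alpha$.

\begin{proposition}\label{prop:one}
Let $H$ be any graph on $\{1,\dots,m\}$, and let $\alpha\in(0,1]$ and $\delta>0$. For each edge $ij$ with $i<j$, let $g_{ij}$ be a function on $ij$. Suppose that $0\le g_{ij}\le\nu_{ij}$ for some $(3+n_{ij}/2,\delta)$-majorant $\nu_{ij}$, and that $\cut{g_{ij}-\alpha_{ij}}\le\delta$ for some constant $\alpha_{ij}\in[\alpha,1]$. Then
\[
\int\prod_{e\in E(H)}g_e\ge\prod_{e\in E(H)}\alpha_e-O\big(\delta^{8^{-m}}\big).
\]
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Put $\eta=\delta^{1/8}$. We may assume that $\eta\le\alpha/2$, since otherwise a large implied constant makes the right-hand side negative. If $i>1$ is not adjacent to $1$, set $g_{1i}=\alpha_{1i}=1$. For $z\in X_1$ and $i>1$, let $\lambda_i(z)=\int_{x_i}g_{1i}(z,x_i)$.

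Call $z$ \emph{good} if
\begin{enumerate}
\item[(i)] $|\lambda_i(z)-\alpha_{1i}|\le\eta$ for every $i>1$, and
\item[(ii)] $(g_{ij}(x_i,x_j)-\alpha_{ij})\,g_{1i}(z,x_i)\,g_{1j}(z,x_j)$ has cut norm at most $\eta$ on $X_i\times X_j$ for every edge $ij$ of $H-1$.
\end{enumerate}
The quantity in (i) has mean at most $2\delta$, because $\cut{g_{1i}-\alpha_{1i}}\le\delta$. The cut norm in (ii) has mean $O(\eta^2)$, by Lemma~\ref{lem:inherit} applied to $f=(g_{ij}-\alpha_{ij})/2$, for which $|f|\le(\nu_{ij}+1)/2$. By Markov's inequality, the good vertices have measure $1-O(\eta)$.

Fix a good $z$, so that $\lambda_i(z)\ge\alpha/2$ for all $i>1$. Give each such $X_i$ the probability measure with density $\rho_i=g_{1i}(z,\cdot)/\lambda_i(z)$ relative to the old one. We check that, in the new measures, $H-1$ satisfies the hypotheses of the proposition with $\delta'=4\eta/\alpha^2$ in place of $\delta$.

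Let $ij$ be an edge of $H-1$. By (ii), the new cut norm of $g_{ij}-\alpha_{ij}$ is at most $\delta'$. Next, $\rho_i\le M_i$, where $M_i=2/(\alpha p)$ if $i$ is adjacent to $1$ and $M_i=1$ otherwise. Applying \eqref{eq:major} to $u\rho_i/M_i$ and $v\rho_j/M_j$ shows that $\nu_{ij}$ satisfies \eqref{eq:major} in the new measures with the right-hand side multiplied by
\[
\sqrt{M_iM_j}\le(2/\alpha)\,p^{-t/2},
\]
where $t$ is the number of edges between $1$ and $\{i,j\}$. Since $2\delta/\alpha\le\delta'$, it is now a $(3+(n_{ij}-t)/2,\delta')$-majorant. This is what we need, because $n_{ij}-t$ is the value of $n_{ij}$ computed in $H-1$.

The induction hypothesis and (i) now give, in the old measures and with $x_1=z$,
\[
\int_{x_2,\dots,x_m}\prod_{e\in E(H)}g_e
\ge\paren{\prod_{i>1}\lambda_i(z)}\paren{\prod_{e\in E(H-1)}\alpha_e-O\big(\eta^{8^{1-m}}\big)}
\ge\prod_{e\in E(H)}\alpha_e-O\big(\delta^{8^{-m}}\big).
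\]
Integrate this over the good $z$. The other $z$ contribute a nonnegative amount, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Label the vertices so that $n_{ij}\le2d_2(H)$ for every edge $ij$. Apply Proposition~\ref{prop:one} with $g_{ij}=G/p$, $\nu_{ij}=\Gamma/p$, $\alpha_{ij}=q_{ij}/p$ and $\delta=c+\epsilon$. Since $\prod_e\alpha_e\ge\alpha^{e(H)}$, the additive error may be written as a multiplicative one.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Unequal exponents}

If an edge meets $t$ earlier edges, the proof of Lemma~\ref{lem:erase} only needs it to carry a $(1+t/2,c)$-majorant. For a triangle $abz$, the proof of Proposition~\ref{prop:main} uses the two lists
\[
ab,\ az,\ a'b,\ a'z,\ bz\qquad\text{and}\qquad ab,\ ab',\ az,
\]
along which $t$ takes the values $0,1,1,2,4$ and $0,1,2$. Hence Lemma~\ref{lem:inherit} holds with exponents $3/2$, $2$ and $3$ for the majorants of $f$, $g$ and $h$, respectively. The earlier inheritance lemmas also use $2$ and $3$ for the last two pairs. For the first pair, the exponent is $4$ in \cite[Proposition 1.13]{CFZ14}, and it is $5/2$, with an additional logarithmic factor, in \cite[Lemma 4]{ABSS20}.

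\subsection{Sharpness}

Theorems~\ref{thm:two} and~\ref{thm:one} match the general exponents of \cite{CFZ14}. Smaller exponents are known for particular graphs, such as cycles of length at least four, and we have not pursued the refinements of this kind found in \cite{ABSS20,CFZ14}. For triangles, it is open whether the removal lemma holds with $k=2$ in place of $k=3$ (see \cite{KRSS10} and \cite[Section 3]{C26}). The lists above show that our argument needs an exponent larger than $2$ at only one point, when the edge $bz$ is erased from $\int NS^2$.

\end{document}
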